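\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\newcommand{\K}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
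\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[The McKay correspondence up to isogeny]{The McKay correspondence up to isogeny: crepant resolutions without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite abelian group $G\subset \SL(n,\K)$, let $Y$ be any crepant resolution of $\A^n_\K/G$, projective or not. We prove that the derived McKay correspondence holds for $Y$ after an isogeny of the torus: there is a finite abelian group $G\subseteq G'\subset\SL(n,\K)$ such that the $G'/G$-equivariant derived category of $Y$ is equivalent to the $G'$-equivariant derived category of $\A^n_\K$. We also prove that two smooth complete toric varieties are $K$-equivalent if and only if their torus-equivariant derived categories are equivalent compatibly with a finite-index group of characters. As an application, every smooth complete toric variety has a full exceptional collection equivariantly for some finite subgroup of its torus. We do not decide whether one can always take $G'=G$.
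\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\SL(n,\K)$ be a finite subgroup and let $Y$ be a crepant resolution of $\A^n_\K/G$. The derived form of the McKay correspondence, proposed by Reid~\cite{Reid}, predicts an equivalence $D(Y)\simeq D_G(\A^n_\K)$ between bounded derived categories of coherent sheaves. For $n=3$, Bridgeland--King--Reid~\cite{BKR} proved this for the $G$-Hilbert scheme, and Craw--Ishii~\cite{CrawIshii} showed that for abelian $G$ every projective crepant resolution is a moduli space of McKay quiver representations. Craw--Maclagan--Thomas~\cite{CMT2} studied these moduli spaces in arbitrary dimension and found that they can be reducible and nonnormal. Kawamata~\cite{KawLog,KawIII} avoided moduli altogether, and used the toric minimal model program to obtain the equivalence for abelian $G$ in every dimension, provided that $Y$ is projective over $\A^n_\K/G$.

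For abelian $G$, crepant resolutions correspond to unimodular triangulations of a lattice simplex, and the projective ones correspond to the coherent triangulations. Logvinenko~\cite{Logvinenko} gave a derived equivalence for a nonprojective example with $n=3$. In higher dimensions one cannot rely on flops to reach a projective resolution, because Santos~\cite{Santos} has shown that unimodular triangulations of a lattice polytope need not be connected by bistellar flips. His examples are also the ones behind the conjecture in \cite{CMT2} that the $G$-Hilbert scheme can be disconnected.

This paper removes the projectivity hypothesis at the cost of dividing by a finite subgroup of the torus. This falls short of Reid's prediction itself, which we neither prove nor disprove for nonprojective $Y$ (see Question~\ref{q:exact}). On the other hand, the result holds for every crepant resolution in every dimension, and the equivalence is built from a single explicit functor.

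To state the results, assume that $G$ lies in the diagonal torus $(\K^*)^n$. For $k\geq 1$ put
\[
G_k:=\{g\in(\K^*)^n : \det g=1,\ g^k\in G\}.
\]
This is a finite abelian subgroup of $\SL(n,\K)$, and $G_k/G\cong(\Z/k\Z)^{n-1}$. Every crepant resolution is a toric variety for the torus $(\K^*)^n/G$ (see Lemma~\ref{l:toric}). Our first main result is proved as Theorem~\ref{thm:mckay}.

\begin{theorem}\label{thm:mainintro}
Let $G\subset\SL(n,\K)$ be a finite diagonal subgroup and let $Y$ be a crepant resolution of $\A^n_\K/G$. There exists $k\geq1$ such that
\[
D_{G'/G}(Y)\simeq D_{G'}(\A^n_\K)
\]
for every closed subgroup $G'$ with $G_k\subseteq G'\subseteq(\K^*)^n$.
\end{theorem}

For $G'=G_k$, the right-hand side is the derived category of representations of the McKay quiver of $G_k$ with its commutativity relations. Theorem~\ref{thm:family} realizes this category on an orbifold that dominates $Y/(G_k/G)$ crepantly, by an explicit family of $G_k$-constellations. The opposite choice $G'=(\K^*)^n$ gives a statement in which no auxiliary finite group appears.

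\begin{corollary}\label{coro:mainintro}
The torus-equivariant derived category of every crepant resolution of $\A^n_\K/G$ is equivalent to the bounded derived category of finitely generated $\Z^n$-graded modules over $\K[x_1,\dots,x_n]$.
\end{corollary}

The method applies to all toric birational maps. Let $X_1$ and $X_2$ be smooth complete toric varieties with the same torus $T$, and let $M$ be the character lattice of $T$. Write $K_{X_1}\leq K_{X_2}$ if this inequality holds between the pullbacks of the toric canonical divisors to a common toric resolution. The varieties are \emph{$K$-equivalent} if the pullbacks are equal. Our second main result is an equivariant form of Kawamata's DK hypothesis~\cite{KawDK}, together with its converse. It is proved in Corollary~\ref{c:DK} and Theorem~\ref{thm:converse}.

\begin{theorem}\label{thm:secondintro}
Let $X_1$ and $X_2$ be smooth complete toric varieties with torus $T$.
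\begin{enumerate}
\item If $K_{X_1}\leq K_{X_2}$, then there exists $k\geq1$ such that $D_H(X_1)$ embeds fully faithfully in $D_H(X_2)$ for every closed subgroup $H\subseteq T$ containing the $k$-torsion subgroup $T[k]$. If $X_1$ and $X_2$ are $K$-equivalent, the embedding is an equivalence.
\item The varieties $X_1$ and $X_2$ are $K$-equivalent if and only if there is an equivalence $D_T(X_1)\simeq D_T(X_2)$ that commutes with twisting by all characters in some finite-index subgroup of $M$.
\end{enumerate}
\end{theorem}

Ito--Zeng--Zeng~\cite{IZZ} recently found smooth complete toric threefolds with no projective Fourier--Mukai partner. This behavior disappears after an isogeny, as we show in Corollary~\ref{c:exceptional}.

\begin{corollary}\label{coro:secondintro}
For every smooth complete toric variety $X$ there is a finite subgroup $H\subset T$ such that $[X/H]$ is derived equivalent to a projective toric orbifold. In particular, $D_H(X)$ has a full exceptional collection.
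\end{corollary}

The idea is as follows. Two triangulations can always be joined by star subdivisions and their inverses if one allows rational vertices. Enlarging the lattice makes all of these vertices integral at once, and then every step is crepant. The combinatorial input is the factorization theorem of Morelli and W{\l}odarczyk. The functor attached to one step is due to Kawamata~\cite{KawLog}. The closest earlier work is that of Scherotzke--Sibilla--Talpo~\cite{SST}, who pass to root stacks in order to make logarithmic blow-ups crepant, and deduce an invariance theorem for parabolic sheaves with arbitrary rational weights. Here a single finite level suffices, and in the setting of the McKay correspondence that level can be chosen inside $\SL(n,\K)$.

Section~\ref{sec:fans} sets up the toric stacks that we use. Section~\ref{sec:rounding} treats a single star subdivision. In Section~\ref{sec:mckay} we prove Theorem~\ref{thm:mainintro} and the first part of Theorem~\ref{thm:secondintro}, and we construct the family of constellations. Section~\ref{sec:complete} contains the converse and the application to exceptional collections.

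\medskip

\noindent\textbf{Conventions.} The field $\K$ is algebraically closed of characteristic zero. A resolution is a proper birational morphism from a smooth variety. We write $D_H(X)$ for the bounded derived category of $H$-equivariant coherent sheaves on $X$, and all functors between derived categories are exact and $\K$-linear. The lattices $M$ and $N$ are dual and have rank $n$. Fans are finite and rational. For $t\in\Q$ we put $\{t\}=t-\lfloor t\rfloor$.

\section{Marked fans and crepant resolutions}\label{sec:fans}

We recall the quotient construction of toric stacks \cite{BCS} in a form that lets the lattice vary while the fan stays fixed. See \cite{CLS} for background on toric varieties.

\subsection{Marked fans}

\begin{definition}
A \emph{marked fan} $\bS$ consists of a finite family $(b_i)_{i\in I}$ of vectors in $N_\Q$, called \emph{marks}, and a simplicial complex $\Sigma$ of subsets of $I$. We require that $(b_i)_{i\in\sigma}$ is linearly independent for each $\sigma\in\Sigma$, and that the cones generated by these families are distinct and form a fan whose support $|\Sigma|$ spans $N_\R$. The \emph{height function} $\psi_{\bS}\colon|\Sigma|\to\R$ is the function that is linear on each cone and takes the value $1$ on $b_i$ whenever $\{i\}\in\Sigma$.
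\end{definition}

We identify $\sigma\in\Sigma$ with the cone it generates. An element or a subgroup of $M_\Q$ is \emph{integral} on a set of vectors if all of the pairings are integers. If $m\in M_\Q$ is integral on the marks, we write $\overline m=(\langle m,b_i\rangle)_{i\in I}\in\Z^I$.

Let $L\subset M_\Q$ be a subgroup that is integral on the marks. It may have any rank, including zero. The map $m\mapsto\overline m$ embeds $L$ in $\Z^I$, and we put $\Gamma:=\Hom(\Z^I/L,\K^*)\subseteq(\K^*)^I$. Let $U\subseteq\A^I_\K$ be the union of the affine open sets
\[
U_\sigma:=\{x_i\neq0\text{ for all }i\notin\sigma\},\qquad\sigma\in\Sigma.
\]

\begin{definition}
Set $\cX(\bS,L):=[U/\Gamma]$ and $D(\bS,L):=D_\Gamma(U)$.
\end{definition}

An index $i$ with $\{i\}\notin\Sigma$ can be deleted without changing this stack. Indeed, $x_i$ is then invertible on $U$. Since the other marks span $N_\Q$, the group $\Gamma$ acts transitively on the values of $x_i$, and we may restrict to the slice $x_i=1$. We delete such indices without comment.

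Grade $\K[x_i:i\in I]$ by $\Z^I/L$. Each $a\in\Z^I$ defines a line bundle $\cO(a)$ on $\cX(\bS,L)$, whose invariant sections over $U_\sigma$ have basis
\begin{equation}\label{e:sections}
\{x^e : e=a+\overline m \text{ for some } m\in L,\text{ and } e_i\geq0\text{ for all }i\in\sigma\}.
\end{equation}
For an object $E$, and for $m\in M_\Q$ integral on the marks, we write $E(m):=E\otimes\cO(\overline m)$. A functor $\Phi$ between two categories of this kind \emph{commutes with twisting by $m$} if $\Phi(E(m))\cong\Phi(E)(m)$ for all $E$.

\begin{lemma}\label{l:generate}
The line bundles $\cO(a)$ generate $D(\bS,L)$ as a triangulated category.
\end{lemma}

\begin{proof}
Every equivariant coherent sheaf on $U$ is the restriction of a finitely generated graded module over $\K[x_i:i\in I]$. Schreyer's Gr\"obner basis proof of the syzygy theorem \cite[\S15.5]{Eisenbud} gives a finite free resolution of this module. The resolution is graded, because $S$-pairs and remainders of homogeneous elements are homogeneous.
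\end{proof}

\begin{example}\label{ex:smooth}
Let $X$ be a smooth toric variety with torus $T=\Hom(M,\K^*)$ whose fan spans $N_\R$, and mark the fan by the primitive ray generators. Then $\cX(\bS,M)=X$. If $H\subseteq T$ is a closed subgroup and $L=H^\perp\subseteq M$, then $\Gamma$ is the preimage of $H$ in $(\K^*)^I$, so $D(\bS,H^\perp)=D_H(X)$. On any toric modification of $X$, the divisor of a primitive vector $u$ has coefficient $-\psi_{\bS}(u)$ in the pullback of $K_X$. Thus $K_{X_1}\leq K_{X_2}$ means that $\psi_{\bS_1}\geq\psi_{\bS_2}$.
\end{example}

\subsection{Abelian quotient singularities}\label{sec:quotient}

Let $G\subset\SL(n,\K)$ be a finite diagonal subgroup. As in \cite{CMT2}, let $M\subseteq\Z^n$ be the kernel of the map $\deg\colon\Z^n\to G^*:=\Hom(G,\K^*)$. The lattice $M$ contains $\one=(1,\dots,1)$. Let $\bD$ be the positive orthant, marked by the standard basis $\mathbf e_1,\dots,\mathbf e_n$. Its height function is $\langle\one,-\rangle$. For each closed subgroup $G'\subseteq(\K^*)^n$ we have
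\begin{equation}\label{e:orthant}
D(\bD,G'^\perp)=D_{G'}(\A^n_\K).
\end{equation}
Note that $G^\perp=M$ and $G_k^\perp=kM+\Z\one$.

A toric resolution of $\A^n_\K/G$ is crepant if and only if its height function is $\langle\one,-\rangle$. The next fact is known, but we include a proof that does not use projectivity.

\begin{lemma}\label{l:toric}
Every crepant resolution $f\colon Y\to X=\A^n_\K/G$ is toric.
\end{lemma}

\begin{proof}
The variety $X$ has canonical singularities, so a divisor of discrepancy zero appears on every resolution, and in particular on a toric one. Hence every exceptional divisor of $f$ defines a toric valuation. It follows that $f$ is an isomorphism over the torus $T$, and that every prime divisor in $Y\setminus T$ defines a toric valuation.

Let $W\subseteq Y$ be a nonempty affine open set. Its complement is the support of an effective divisor, which is linearly equivalent to a divisor $D$ supported on $Y\setminus T$. The ring $R=\bigoplus_{j\geq0}H^0(Y,jD)$ is the semigroup algebra of the lattice points in a rational polyhedral cone. If $s\in R_1$ cuts out $Y\setminus W$, then $\K[W]=R[s^{-1}]_0$. Thus $W$ is an open subset of the toric variety $\Proj R$, compatibly with the identification of both function fields with $\K(T)$.

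Let $\Sigma$ be the set of cones $\sigma$ in $N_\R$ for which the local ring of the corresponding affine toric variety, at the generic point of its closed orbit, is a local ring of $Y$. By the previous paragraph $\Sigma$ is finite and closed under taking faces. The toric valuation of a lattice point in the relative interior of $\sigma$ is centered at that generic point. Since $Y$ is separated, distinct cones of $\Sigma$ therefore have disjoint relative interiors, so $\Sigma$ is a fan. The open immersions above glue to an open immersion of $Y$ into the toric variety of $\Sigma$, over $X$. This is an isomorphism because $Y$ is proper over $X$.
\end{proof}

\section{Star subdivisions and rounding}\label{sec:rounding}

In this section we attach a functor to a star subdivision. For toric orbifolds, the functor and its full faithfulness are due to Kawamata~\cite[Theorem~4.2]{KawLog}. We give a direct proof that covers arbitrary fans and subgroups $L$ of any rank. The use of the Koszul complex is the standard argument for grade restriction windows (see Segal~\cite{Segal}).

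\subsection{The rounding functor}

Let $\bS$ be a marked fan and let $b\in|\Sigma|$ be a nonzero rational vector. Write $\tau\in\Sigma$ for the smallest cone containing $b$, so that
\[
b=\sum_{i\in\tau}c_ib_i\quad\text{with }c_i\in\Q_{>0},\qquad\psi_{\bS}(b)=\sum_{i\in\tau}c_i.
\]
Put $c_i=0$ for $i\notin\tau$, and regard $c$ as a vector in $\Q^I$.

\begin{definition}
The \emph{star subdivision} $\bS'$ of $\bS$ at $b$ has index set $I\sqcup\{0\}$ and one new mark $b_0=b$. Its cones are the $\sigma\in\Sigma$ with $\tau\not\subseteq\sigma$, together with the sets $\sigma\cup\{0\}$ for which $\tau\not\subseteq\sigma$ and $\sigma\cup\tau\in\Sigma$. The subdivision is \emph{crepant} if $\psi_{\bS}(b)=1$.
\end{definition}

A crepant star subdivision does not change the height function. If $\tau=\{i\}$ is a ray, then $\bS'$ is obtained from $\bS$ by replacing the mark $b_i$ by $b$.

Let $L$ be integral on the marks of $\bS'$, and write $\cX=[U/\Gamma]$ and $\cX'=[U'/\Gamma']$ for the two stacks. Choose an integer $r\geq1$ with $rc\in\Z^I$. Let $\cX''=[U'/\Gamma'']$ be the stack obtained from $\bS'$ on replacing the mark $b$ by $rb$, and write $t$ for its new coordinate. There are morphisms
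\[
\cX\xleftarrow{\ p\ }\cX''\xrightarrow{\ q\ }\cX',\qquad p^*x_i=x_it^{rc_i},\qquad q^*x_i=x_i,\quad q^*x_0=t^r.
\]
Indeed, the first monomial map sends $U'$ into $U$ by the description of the cones of $\bS'$. Both maps pull the character defined by $m\in L$ back to the character defined by $m$, so they send $\Gamma''$ to $\Gamma$ and to $\Gamma'$ respectively.

The homomorphism $\Gamma''\to\Gamma'$ is surjective with kernel $\mu_r$. Hence $q_*$ is pushforward along a finite map followed by taking $\mu_r$-invariants, so it is exact and preserves coherence.

\begin{definition}
The \emph{rounding functor} is $\Phi:=q_*\circ\mathbf Lp^*\colon D(\bS,L)\to D(\bS',L)$.
\end{definition}

We have $p^*\cO(a)=\cO(a,rc\cdot a)$. The $\mu_r$-invariant part of this sheaf is freely generated by $t^{r\{c\cdot a\}}$, so
\begin{equation}\label{e:round}
\Phi(\cO(a))=\cO(a,\lfloor c\cdot a\rfloor).
\end{equation}
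Now let $a,a'\in\Z^I$ and $m\in L$, and put
\begin{equation}\label{e:exponents}
e:=a'-a+\overline m\in\Z^I,\qquad e_0:=\lfloor c\cdot a'\rfloor-\lfloor c\cdot a\rfloor+\langle m,b\rangle\in\Z.
\end{equation}
Since $c\cdot\overline m=\langle m,b\rangle$, we have $e_0=c\cdot e+\{c\cdot a\}-\{c\cdot a'\}$. This shows that $\Phi$ sends the local homomorphism $x^e\colon\cO(a)\to\cO(a')$ to $x^ex_0^{e_0}$, and that
\begin{equation}\label{e:close}
|e_0-c\cdot e|<1.
\end{equation}

\subsection{The key comparison}

\begin{proposition}\label{p:star}
Let $\bS'$ be the star subdivision of $\bS$ at $b$, and let $L$ be integral on the marks of $\bS'$.
\begin{enumerate}
\item If $\psi_{\bS}(b)\geq1$, then $\Phi$ is fully faithful.
\item If $\psi_{\bS}(b)=1$, then $\Phi$ is an equivalence.
\item The functor $\Phi$ commutes with twisting by every $m\in M_\Q$ that is integral on the marks of $\bS'$.
\end{enumerate}
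\end{proposition}

\begin{proof}
For (1), by Lemma~\ref{l:generate} it suffices to show that $\Phi$ is bijective on $\Ext^*(\cO(a),\cO(a'))$ for all $a,a'\in\Z^I$. The functor $\Phi$ is also defined on complexes of quasicoherent sheaves. Resolve $\cO(a')$ by its finite \v{C}ech complex for the cover by the sets $U_\sigma$, noting that $U_\sigma\cap U_{\sigma'}=U_{\sigma\cap\sigma'}$. Let $U'[\sigma]\subseteq U'$ be the preimage of $U_\sigma$ under $p$. Then $\Phi$ takes the localization of $\cO(a')$ to $U_\sigma$ to the localization of $\Phi(\cO(a'))$ to $U'[\sigma]$. It is therefore enough to prove, for each $\sigma\in\Sigma$, that the map
\begin{multline}\label{e:local}
H^*\big(U_\sigma,\cO(a'-a)\big)^\Gamma\\
\longrightarrow H^*\big(U'[\sigma],\cO(a'-a,\lfloor c\cdot a'\rfloor-\lfloor c\cdot a\rfloor)\big)^{\Gamma'}
\end{multline}
is bijective. We use the notation of \eqref{e:exponents}. By \eqref{e:sections}, the source lies in degree zero and has a basis indexed by the $m\in L$ with $e_i\geq0$ for all $i\in\sigma$. The map sends $x^e$ to $x^ex_0^{e_0}$.

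If $\tau\not\subseteq\sigma$, then $U'[\sigma]=U_\sigma\times\K^*$ is affine. The target has a basis indexed by the same set, since there is no condition on $e_0$.

If $\tau\subseteq\sigma$, then
\[
U'[\sigma]=(\A_\K^\tau\setminus\{0\})\times\A_\K^{\sigma\setminus\tau}\times(\K^*)^{I\setminus\sigma}\times\A^1_\K.
\]
The cohomology of the structure sheaf of $\A_\K^\tau\setminus\{0\}$ has a basis consisting of the monomials with all exponents nonnegative, in degree $0$, and the monomials with all exponents negative, in degree $|\tau|-1$. So the target of \eqref{e:local} has a basis indexed by the $m\in L$ such that $e_0\geq0$, such that $e_i\geq0$ for $i\in\sigma\setminus\tau$, and such that one of the following holds:
\begin{enumerate}
\item[(a)] $e_i\geq0$ for all $i\in\tau$;
\item[(b)] $e_i\leq-1$ for all $i\in\tau$.
\end{enumerate}
In case (a), inequality \eqref{e:close} gives $e_0>-1$, so the condition $e_0\geq0$ is automatic. In case (b) it gives $e_0<1-\psi_{\bS}(b)\leq0$, so this case does not occur. Hence \eqref{e:local} is bijective, which proves (1).

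For (2), the essential image of $\Phi$ is a triangulated subcategory by (1). By Lemma~\ref{l:generate} we need only show that it contains every line bundle $\cO(a,a_0)$. Put
\[
\delta(a,a_0):=c\cdot a-a_0\in\tfrac1r\Z.
\]
By \eqref{e:round}, the image contains the line bundles with $0\leq\delta<1$. Since $\tau$ is not a cone of $\bS'$, the variables $(x_i)_{i\in\tau}$ have no common zero on $U'$, so every twist of their Koszul complex is exact. The terms of such a twist are sums of line bundles indexed by subsets $J\subseteq\tau$, with $\delta$-values $\delta_0-\sum_{i\in J}c_i$ for some $\delta_0$. The extreme values $\delta_0$ and $\delta_0-1$ each occur exactly once. Thus a line bundle with $\delta\geq1$ lies in the triangulated category generated by those with values in $[0,\delta)$. Likewise, one with $\delta<0$ lies in the category generated by those with values in $(\delta,1)$. Induction on $|r\delta|$ now proves (2).

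Finally, $p^*\cO(\overline m)=\cO(\overline m,r\langle m,b\rangle)=q^*\cO(\overline m,\langle m,b\rangle)$, so (3) follows from the projection formula.
\end{proof}

\section{The McKay correspondence via star subdivisions}\label{sec:mckay}

We now join any two marked fans with the same height function by crepant star subdivisions, and apply Proposition~\ref{p:star} at each step. The number of steps is finite, so one choice of $L$ serves for all of them.

\subsection{Marked fans with comparable height functions}

We use the following theorem. It is due to Morelli~\cite{Morelli} and W{\l}odarczyk~\cite{Wlodarczyk}; see also \cite{AMR}.

\begin{theorem}[Morelli, W{\l}odarczyk]\label{thm:MW}
Any two smooth fans in a lattice that have the same support are joined by a finite sequence of smooth fans in which, of any two consecutive fans, one is a star subdivision of the other.
\end{theorem}

The support is not required to be convex or full-dimensional. Every fan can be made smooth by star subdivisions \cite[Theorem~11.1.9]{CLS}, so the statement also holds with ``simplicial'' in place of ``smooth''.

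\begin{lemma}\label{l:zigzag}
Let $\bS_1$ and $\bS_2$ be marked fans with the same support and the same height function $\psi$. Then $\bS_1$ and $\bS_2$ are joined by a finite sequence of crepant star subdivisions and their inverses.
\end{lemma}

\begin{proof}
Lift both fans to the graph of $\psi$ in $N_\R\oplus\R$. Since $\psi$ is linear and rational on each cone, the lifts are simplicial rational fans, and they have the same support. Theorem~\ref{thm:MW} joins them by star subdivisions and their inverses, through simplicial fans supported on the graph.

The projection from the graph to $N_\R$ is injective. It therefore maps each convex cone in the graph linearly and isomorphically onto a cone on which $\psi$ is linear. So the intermediate fans project to simplicial fans on whose cones $\psi$ is linear, and star subdivisions project to star subdivisions. Mark every ray by its unique point with $\psi=1$. Then all of these marked fans have height function $\psi$, and all of the subdivisions are crepant.
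\end{proof}

\begin{theorem}\label{thm:general}
Let $\bS_1$ and $\bS_2$ be marked fans with the same support whose height functions satisfy $\psi_1\geq\psi_2$. There is a finite set $B\subset N_\Q$, each element of which satisfies $\psi_1=1$ or $\psi_2=1$, with the following property. For every subgroup $L\subset M_\Q$ that is integral on $B$, there is a fully faithful functor
\[
D(\bS_1,L)\longrightarrow D(\bS_2,L)
\]
that commutes with twisting by every $m\in M_\Q$ integral on $B$. If $\psi_1=\psi_2$, this functor is an equivalence.
\end{theorem}

\begin{proof}
Choose a common simplicial refinement of the two fans. For $j=1,2$, let $\bS_j'$ be this refinement marked by the points with $\psi_j=1$, so that its height function is $\psi_j$. By Lemma~\ref{l:zigzag}, the marked fans $\bS_j$ and $\bS_j'$ are joined by crepant star subdivisions and their inverses.

On each ray, the mark of $\bS_2'$ is obtained from the mark of $\bS_1'$ on multiplying by the value of $\psi_1/\psi_2$ on that ray, which is at least $1$. Changing the marks one at a time, we pass from $\bS_1'$ to $\bS_2'$ by star subdivisions that satisfy the hypothesis of Proposition~\ref{p:star}(1). No such steps are needed if $\psi_1=\psi_2$.

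Let $B$ be the set of all marks in the resulting chain from $\bS_1$ to $\bS_2$. If $L$ is integral on $B$, then Proposition~\ref{p:star} applies to every step. The only steps traversed backwards are crepant, and their rounding functors are equivalences. The composition of the rounding functors and these inverses has the required properties.
\end{proof}

\begin{corollary}\label{c:DK}
Let $X_1$ and $X_2$ be smooth complete toric varieties with torus $T$ such that $K_{X_1}\leq K_{X_2}$. There exists $k\geq1$ such that, for every closed subgroup $T[k]\subseteq H\subseteq T$, there is a fully faithful functor $D_H(X_1)\to D_H(X_2)$ that commutes with twisting by $kM$. It is an equivalence if $X_1$ and $X_2$ are $K$-equivalent.
\end{corollary}

\begin{proof}
Take $B$ from Theorem~\ref{thm:general}, and choose $k$ with $kB\subset N$. Then $kM$ is integral on $B$, and so is its subgroup $H^\perp$. Now use Example~\ref{ex:smooth}.
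\end{proof}

\subsection{Crepant resolutions}

We return to the notation of Section~\ref{sec:quotient}.

\begin{theorem}\label{thm:mckay}
Let $Y$ be a crepant resolution of $\A^n_\K/G$. There exists $k\geq1$ such that $D_{G'/G}(Y)\simeq D_{G'}(\A^n_\K)$ for every closed subgroup $G_k\subseteq G'\subseteq(\K^*)^n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:toric} the variety $Y$ is toric. Its marked fan $\bS$ has the same support as $\bD$ and the same height function $\langle\one,-\rangle$. Take $B$ from Theorem~\ref{thm:general}, and choose $k$ with $kB\subset N$. Then $kM$ is integral on $B$. So is $\one$, because $\langle\one,b\rangle=1$ for all $b\in B$. Hence $G_k^\perp=kM+\Z\one$ is integral on $B$, and so is its subgroup $L=G'^\perp$. Example~\ref{ex:smooth}, Theorem~\ref{thm:general} and \eqref{e:orthant} give
\[
D_{G'/G}(Y)=D(\bS,L)\simeq D(\bD,L)=D_{G'}(\A^n_\K).\qedhere
\]
\end{proof}

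Any multiple of $k$ has the same property. There are only finitely many crepant resolutions of $\A^n_\K/G$, so a single $k$ works for all of them.

\subsection{A family of constellations}

Recall from \cite[\S2.2]{CMT2} that a \emph{$G_k$-constellation} is a $G_k^*$-graded module over $S=\K[x_1,\dots,x_n]$ whose graded pieces all have dimension one. After choosing a basis $(v_\rho)$, it is described by scalars $b_i^\rho$ with $x_iv_\rho=b_i^\rho v_{\rho\rho_i}$, where $\rho_i=\deg(x_i)$. These scalars form a representation of the McKay quiver of $G_k$.

Formula \eqref{e:round} produces a family of such modules by repeated rounding. Round-down functions were used in a similar way by Jung~\cite{Jung} to construct constellations in dimension three.

\begin{algorithm}\label{alg:round}
To construct a crepant refinement of $Y$ together with its rounding map.

\medskip

\noindent{\bf Input:} The fan $\Sigma$ of a crepant resolution $Y$ of $\A^n_\K/G$.

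\begin{enumerate}
\item Start with the marked fan $\bD$, and put $\phi_i(a)=a_i$ for $a\in\Z^n$ and $1\leq i\leq n$.
\item Consider in turn each hyperplane spanned by an $(n-1)$-dimensional cone of $\Sigma$. While the current fan has a two-dimensional cone whose marks $b_i,b_j$ lie strictly on opposite sides of this hyperplane, subdivide at the point $b_l=cb_i+(1-c)b_j$ on the hyperplane, and put
\[
\phi_l(a)=\lfloor c\,\phi_i(a)+(1-c)\,\phi_j(a)\rfloor.
\]
\item Return the final marked fan $\bD'$, with index set $I$, and the map $\phi=(\phi_j)_{j\in I}\colon\Z^n\to\Z^I$. The fan of $\bD'$ refines $\Sigma$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Correctness]
Each subdivision in Step (2) is crepant. It removes one two-dimensional cone that crosses the hyperplane and creates none, so the procedure stops. Every cone then lies on one side of that hyperplane, and later subdivisions preserve this property. Hence the final fan refines $\Sigma$.
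\end{proof}

\begin{theorem}\label{thm:family}
Let $k$ be as in Theorem~\ref{thm:mckay}, and enlarge it so that $kb_j\in N$ for all marks $b_j$ of $\bD'$. Put $\cZ:=\cX(\bD',G_k^\perp)$.
\begin{enumerate}
\item The coarse space of $\cZ$ is projective over $\A^n_\K/G_k$, and it admits a crepant birational morphism to $Y/(G_k/G)$.
\item The line bundle $\cR_\rho:=\cO(\phi(a))$ depends only on $\rho=\deg(a)\in G_k^*$. The sum $\bigoplus_\rho\cR_\rho$ is a tilting bundle with endomorphism algebra $S\rtimes G_k$, and
\[
D_{G_k}(\A^n_\K)\simeq D(\cZ)\simeq D_{G_k/G}(Y).
\]
\item This bundle is a family of $G_k$-constellations. At the distinguished point of a cone $\sigma$ of $\bD'$, the constellation is given by
\[
b_i^{\deg(a)}=\begin{cases}1&\text{if }\phi_j(a+\mathbf e_i)=\phi_j(a)\text{ for all }j\in\sigma,\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Star subdivisions define projective morphisms, and the fan of $\bD'$ refines $\Sigma$. All of the marks pair to $1$ with $\one\in G_k^\perp$, so they are primitive in the dual lattice of $G_k^\perp$ and the morphism is crepant. This proves (1).

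By Proposition~\ref{p:star}, the composition of the rounding functors is an equivalence $D_{G_k}(\A^n_\K)\to D(\cZ)$. By \eqref{e:round}, it sends $\cO(a)$ to $\cO(\phi(a))$. The sum of the $\cO(a)$ over a set of representatives for $G_k^*$ is a projective generator for equivariant sheaves on $\A^n_\K$, with endomorphism algebra $S\rtimes G_k$. Together with Theorem~\ref{thm:mckay}, this proves (2).

The equivalence sends $x_i\colon\cO(a)\to\cO(a+\mathbf e_i)$ to the monomial with exponent vector $\phi(a+\mathbf e_i)-\phi(a)$. These maps commute, so they make each fiber a constellation. To obtain (3), evaluate them at the point whose $j$th coordinate is $0$ for $j\in\sigma$ and $1$ otherwise.
\end{proof}

\begin{example}\label{ex:seven}
We illustrate the rounding map in a case where no isogeny is needed. Let $G$ be generated by $\diag(\zeta,\zeta^2,\zeta^4)$, where $\zeta$ is a primitive seventh root of unity. Subdivide $\bD$ successively at
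\begin{align*}
b_4&=\tfrac17(1,2,4),\\
b_5&=\tfrac17(2,4,1)=\tfrac14(\mathbf e_1+2\mathbf e_2+b_4),\\
b_6&=\tfrac17(4,1,2)=\tfrac12(\mathbf e_1+b_4).
\end{align*}
The result is a crepant resolution with seven maximal cones, and \eqref{e:round} gives
\[
\phi_4=\Big\lfloor\frac{a_1+2a_2+4a_3}7\Big\rfloor,\quad
\phi_5=\Big\lfloor\frac{a_1+2a_2+\phi_4}4\Big\rfloor,\quad
\phi_6=\Big\lfloor\frac{a_1+\phi_4}2\Big\rfloor.
\]
These three functions vanish simultaneously exactly on $\{0,1\}^3\setminus\{(1,1,1)\}$. The constellation of the cone $\{4,5,6\}$ is therefore the $G$-cluster $S/\langle x_1^2,x_2^2,x_3^2,x_1x_2x_3\rangle$.
\end{example}

\section{Complete toric varieties}\label{sec:complete}

In this section we prove the converse to Corollary~\ref{c:DK}, and then apply Theorem~\ref{thm:general} to exceptional collections.

\subsection{Recovering the height function}

We need two standard facts about polyhedral cones; see Barvinok~\cite{Barvinok}. Write $[C]$ for the indicator function of a polyhedral cone $C$ in $N_\R$ or $M_\R$. In each space, let $\mathcal I$ be the span of the $[C]$ for which $C$ contains a line or has empty interior. First, duality $[C]\mapsto[C^\vee]$ extends to a linear isomorphism $f\mapsto f^\vee$ between the spans of the indicator functions. It exchanges the two subspaces $\mathcal I$. Second, there is a linear map $\mathcal L$ from this span to rational functions that vanishes on $\mathcal I$ and satisfies
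\[
\mathcal L[C](\xi)=\int_Ce^{-\langle u,\xi\rangle}\,du
\]
for pointed $C$ and for $\xi$ in the interior of $C^\vee$. Here the measure is normalized by the lattice.

\begin{lemma}\label{l:laplace}
Let $f$ be a linear combination of indicator functions of full-dimensional simplicial cones whose generators all lie in one open half-space. If $\mathcal L(f^\vee)=0$, then $f$ vanishes almost everywhere.
\end{lemma}

\begin{proof}
If the cones in a linear combination $g$ all have their generators in one open half-space, then $\mathcal Lg$ is a convergent Laplace transform on a nonempty open set. In that case $\mathcal Lg=0$ implies that $g$ vanishes almost everywhere, and hence that $g\in\mathcal I$.

Negating one generator of a simplicial cone changes the sign of its indicator function modulo $\mathcal I$. So $f^\vee$ is congruent modulo $\mathcal I$ to a combination $g$ as above, and $\mathcal L(f^\vee)=0$ gives $f^\vee\in\mathcal I$. By duality $f\in\mathcal I$, so $\mathcal Lf=0$. Now apply the first paragraph to $f$.
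\end{proof}

\begin{theorem}\label{thm:converse}
Let $X_1$ and $X_2$ be smooth complete toric varieties with torus $T$. Suppose that an equivalence $\Phi\colon D_T(X_1)\to D_T(X_2)$ commutes with twisting by $kM$ for some $k\geq1$. Then $X_1$ and $X_2$ are $K$-equivalent.
\end{theorem}

\begin{proof}
Let $X$ be either variety. For a maximal cone $\sigma$, let $u_{\sigma,1},\dots,u_{\sigma,n}\in M$ be the basis dual to its generators, and put $m_\sigma=\sum_iu_{\sigma,i}$. Then $m_\sigma$ agrees with the height function on $\sigma$. It is also the weight of the canonical bundle $\omega_X$ at the corresponding fixed point.

For $E\in D_T(X)$ and $j\in\Z$, consider the Laurent polynomial
\[
F_j(E):=\sum_{m\in M}\sum_{s\in\Z}(-1)^s\dim\Hom_{D_T(X)}\big(E,E\otimes\omega_X^{j}(m)[s]\big)\,z^m.
\]
This is the character of $\mathbf R\Gamma(X,E^\vee\otimes E\otimes\omega_X^j)$. The localization formula gives
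\[
F_j(E)=\sum_\sigma\frac{f_\sigma(z)\,z^{jm_\sigma}}{\prod_i(1-z^{u_{\sigma,i}})},
\]
where $f_\sigma$ is the character of the derived fiber of $E^\vee\otimes E$ at the fixed point. In particular, $f_\sigma(1)=(\rk E)^2$.

Regard these expressions as rational functions on $\Hom(M,\mathbb C^*)$, and let $\pi$ denote averaging over the $k$-torsion subgroup. On Laurent polynomials, $\pi$ keeps exactly the terms with exponent in $kM$. For $l\in\Z$ we have $\pi F_{kl}(E)=\sum_{\mu\in M}z^{kl\mu}R_\mu(E)$, where
\[
R_\mu(E):=\pi\bigg(\sum_{\sigma\,:\,m_\sigma=\mu}\frac{f_\sigma(z)}{\prod_i(1-z^{u_{\sigma,i}})}\bigg).
\]
The Serre functor of $D_T(X)$ is $-\otimes\omega_X[n]$, and equivalences commute with Serre functors. Since $\Phi$ also commutes with twisting by $kM$, we obtain $\pi F_{kl}(E)=\pi F_{kl}(\Phi E)$ for all $l$. The monomials $z^{k\mu}$ are distinct, so the Vandermonde determinant gives
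\begin{equation}\label{e:Rmu}
R_\mu(E)=R_\mu(\Phi E)\quad\text{for all }\mu\in M.
\end{equation}

Now substitute $z^m=e^{-\epsilon\langle m,\xi\rangle}$ for a generic $\xi\in N_\R$. Since the $u_{\sigma,i}$ form a basis of $M$, only the identity element of the $k$-torsion subgroup can contribute a pole of order $n$ at $\epsilon=0$. Therefore
\[
\lim_{\epsilon\to0}\epsilon^nR_\mu(E)=\frac{(\rk E)^2}{k^n}\sum_{m_\sigma=\mu}\prod_i\frac1{\langle u_{\sigma,i},\xi\rangle}=\frac{(\rk E)^2}{k^n}\,\mathcal L(g_\mu^\vee)(\xi),
\]
where $g_\mu:=\sum_{m_\sigma=\mu}[\sigma]$.

Write $g_{1,\mu}$ and $g_{2,\mu}$ for the functions belonging to $X_1$ and $X_2$. Take $E=\cO_{X_1}$, and put $d=\rk\Phi E$. By \eqref{e:Rmu}, the function $f=g_{1,\mu}-d^2g_{2,\mu}$ satisfies $\mathcal L(f^\vee)=0$. The generators of all of the cones that occur in $f$ lie on the hyperplane $\langle\mu,-\rangle=1$, so Lemma~\ref{l:laplace} gives $g_{1,\mu}=d^2g_{2,\mu}$ almost everywhere.

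A generic point of $N_\R$ lies in a maximal cone $\sigma$ of the fan of $X_1$. Taking $\mu=m_\sigma$, we see that it also lies in a maximal cone $\sigma'$ of the fan of $X_2$ with $m_{\sigma'}=m_\sigma$. The two height functions thus agree on a dense set, and hence everywhere.
\end{proof}

Every finite-index subgroup of $M$ contains $kM$ for some $k$, so Corollary~\ref{c:DK} and Theorem~\ref{thm:converse} together prove Theorem~\ref{thm:secondintro}.

\subsection{Exceptional collections}

Kawamata~\cite{KawI,KawII} proved that the derived category of a smooth toric Deligne--Mumford stack with trivial generic stabilizer and projective coarse space has a full exceptional collection.

\begin{corollary}\label{c:exceptional}
Let $X$ be a smooth complete toric variety. For some $k\geq1$, the stack $[X/T[k]]$ is derived equivalent to a projective toric orbifold, and $D_{T[k]}(X)$ has a full exceptional collection.
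\end{corollary}

\begin{proof}
Let $\bS$ be the marked fan of $X$. By the toric Chow lemma \cite[Theorem~6.1.18]{CLS}, followed by star subdivisions, its fan has a projective simplicial refinement. Mark this refinement by the points with $\psi_{\bS}=1$, and call the result $\bS'$. Theorem~\ref{thm:general} gives $D(\bS,kM)\simeq D(\bS',kM)$ for suitable $k$. The left-hand side is $D_{T[k]}(X)$, and Kawamata's theorem applies to $\cX(\bS',kM)$.
\end{proof}

We end with the case that our method does not reach.

\begin{question}\label{q:exact}
Is $D(Y)\simeq D_G(\A^n_\K)$ for every finite abelian subgroup $G\subset\SL(n,\K)$ and every nonprojective crepant resolution $Y$ of $\A^n_\K/G$?
\end{question}

\begin{remark}
The proof of Theorem~\ref{thm:mckay} gives a positive answer whenever the chain in Lemma~\ref{l:zigzag} can be chosen with all of its marks in $N$. In general, to descend the equivalence from $G_k$ to $G$ one would want it to commute with twisting by all of $M$. This fails for an individual rounding functor as soon as its new mark $b$ lies outside $N$: if $\langle m,b\rangle\notin\Z$, then the difference $\lfloor c\cdot(a+\overline m)\rfloor-\lfloor c\cdot a\rfloor$ depends on $a$.
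\end{remark}

\begin{thebibliography}{99}

\bibitem{AMR} D.~Abramovich, K.~Matsuki and S.~Rashid, \emph{A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. \textbf{51} (1999), 489--537; correction, \textbf{52} (2000), 629--631.

\bibitem{Barvinok} A.~Barvinok, \emph{Integer points in polyhedra}, European Mathematical Society, Z\"urich, 2008.

\bibitem{BCS} L.~Borisov, L.~Chen and G.~G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

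\bibitem{CrawIshii} A.~Craw and A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. \textbf{124} (2004), 259--307.

\bibitem{CMT2} A.~Craw, D.~Maclagan and R.~R.~Thomas, \emph{Moduli of McKay quiver representations II: Gr\"obner basis techniques}, J. Algebra \textbf{316} (2007), 514--535.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{IZZ} D.~Ito, M.~R.~Zeng and X.~Zeng, \emph{Tensor-generating line bundles on toric varieties}, arXiv:2610.22279.

\bibitem{Jung} S.-J.~Jung, \emph{On the Craw--Ishii conjecture}, J. Pure Appl. Algebra \textbf{222} (2018), 1579--1605.

\bibitem{KawDK} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem{KawLog} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 211--231.

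\bibitem{KawI} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. \textbf{54} (2006), 517--535.

\bibitem{KawII} Y.~Kawamata, \emph{Derived categories of toric varieties II}, Michigan Math. J. \textbf{62} (2013), 353--363.

\bibitem{KawIII} Y.~Kawamata, \emph{Derived categories of toric varieties III}, Eur. J. Math. \textbf{2} (2016), 196--207.

\bibitem{Logvinenko} T.~Logvinenko, \emph{Derived McKay correspondence via pure-sheaf transforms}, Math. Ann. \textbf{341} (2008), 137--167.

\bibitem{Morelli} R.~Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. \textbf{5} (1996), 751--782.

\bibitem{Reid} M.~Reid, \emph{La correspondance de McKay}, S\'eminaire Bourbaki 1999/2000, Ast\'erisque \textbf{276} (2002), 53--72.

\bibitem{Santos} F.~Santos, \emph{Non-connected toric Hilbert schemes}, Math. Ann. \textbf{332} (2005), 645--665.

\bibitem{SST} S.~Scherotzke, N.~Sibilla and M.~Talpo, \emph{On a logarithmic version of the derived McKay correspondence}, Compos. Math. \textbf{154} (2018), 2534--2585.

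\bibitem{Segal} E.~Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. \textbf{304} (2011), 411--432.

\bibitem{Wlodarczyk} J.~W{\l}odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. \textbf{349} (1997), 373--411.

\end{thebibliography}

\end{document}
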